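# Ideals and syzygies of coordinate-wise powers of linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Görlach and Kaihnsa found set-theoretic equations for the coordinate-wise square of a linear space whose point configuration lies on a unique quadric. They conjectured that these equations generate the ideal. We prove the conjecture and determine the numbers and degrees of the minimal generators for every exponent r. We also determine the Green–Lazarsfeld index for all smooth projections of second Veronese varieties from a point of rank at least 3. For higher Veronese embeddings we show that the index is governed by the cactus rank of the centre, which addresses a problem of Han and Park. Finally, we prove quadratic generation for general linear spaces whose configuration lies on many hypersurfaces.

## 1. Introduction

Fix $k\ge1$ and $r\ge2$. Put $m=k+1$ and $S=\mathbb C[x_1,\dots,x_m]$. Let $L\subset\mathbb P^n$ be a $k$-plane parametrised by linear forms $\ell_0,\dots,\ell_n\in S_1$. Its *coordinate-wise power* $L^{\circ r}$ is parametrised by $\ell_0^r,\dots,\ell_n^r$. Put
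$$V=\langle \ell_0^r,\dots,\ell_n^r\rangle\subset S_r,\qquad P=\operatorname{Sym}V,\qquad A=\mathbb C[V]=P/I .$$
The ideal of $L^{\circ r}$ is generated by $I$ and $n+1-\dim V$ linear forms. The space $V^\perp\subset S_r^*$ consists of the degree $r$ forms vanishing on the configuration $Z=\{[\ell_i]\}$.

If $Z$ lies on a unique hypersurface $q$ of degree $r$, then $V=\ker q$. In this case $L^{\circ r}$ is the projection $X_q$ of the Veronese variety $X=\nu_r(\mathbb P^k)$ from $[q]\notin X$. Until Section 6, $[q]$ is an arbitrary point outside $X$, $V=\ker q$, and $N=\dim V=\binom{k+r}r-1$.

We use the following invariants.

- The apolar ideal $\mathfrak a$ has $\mathfrak a_i=\{a\in S_i: q(aS_{r-i})=0\}$. Put $h_q(i)=\dim S_i/\mathfrak a_i$, so $h_q(i)=h_q(r-i)$. We call $q$ *binary* if $h_q(1)=2$.
- For a subscheme $\Gamma\subset\mathbb P^k$, put $\langle\Gamma\rangle=I(\Gamma)_r^\perp$. The *cactus rank* $\rho$ is the least length of a finite $\Gamma$ with $q\in\langle\Gamma\rangle$. Always $h_q(i)\le\rho$. For $r=2$, $\rho$ is the rank of the quadric $q$.
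- Property $N_{2,p}$ means $\beta_{i,j}(A)=0$ for $1\le i\le p$ and $j>i+1$. The *index* is the largest such $p\ge0$.

### Previous results

The main theorem of [DGK] (Theorem 4.11) treats $r=2$. It cuts out $X_q$ set-theoretically by $(k+3)(k+2)(k+1)(k-2)/12$ quadrics, together with seven cubics if $\rho=3$, or two more quadrics if $\rho=2$. The statement is proved scheme-theoretically for $\rho\ge3$. The ideal-theoretic statement is checked by computer for $k\le5$ and conjectured in general. For arbitrary $r$, [DGK, Proposition 4.2] gives generation in degrees at most 2 for general $L$ when $n+1\ge\binom{k+r}r$.

Park [P2] (see also [AK]) proved that $I$ is generated by quadrics and cubics, and counted the quadrics. Whether cubics are needed was decided for $k=2$, $r=3$ by Caviglia and Conca [CC], and for monomial $q$ by Vu [V]. Both papers also prove Koszulness in their quadratic cases.

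For $k=1$ and $\rho\ge3$, the index is $\rho-3$ [P1]. The upper bound reflects the multisecant obstruction of [EGHP]. Han and Park [HP] proved the analogous equality for elliptic normal curves and general centres of each secant rank. In [HP, §4] they ask which higher-dimensional varieties behave in this way, and they ask for lower bounds on the index. Their positive example is $\nu_3(\mathbb P^2)$.

### New results

**Theorem A.** *The ideal $I$ of $X_q$ is minimally generated by $\binom{N+1}2-\binom{k+2r}{k}+\delta$ quadrics and $\gamma$ cubics, as follows.*

| case | $\delta$ | $\gamma$ |
|---|---|---|
| $\rho\ge4$ | 0 | 0 |
| $\rho=3$, $r=2$ | 0 | 7 |
| $\rho=3$, $r=4$, $q$ binary | 0 | 3 |
| $\rho=3$, otherwise | 0 | 1 |
| $\rho=2$, $r=2$ | 2 | 0 |
| $\rho=2$, $r=3$ | 1 | 1 |
| $\rho=2$, $r\ge4$ | 1 | 0 |

For $r=2$ these are the numbers in [DGK, Theorem 4.11]. The explicit quadrics given there are linearly independent, and the cubics are independent modulo them. Hence they generate $I$, which proves the conjecture.

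**Theorem B.** *If $r=2$ and $q$ has rank $s\ge3$, then $X_q$ has index exactly $\min(s-3,4)$.*

**Theorem C.** *Let $p\ge1$.*

1. *If $h_q(p+2)>p+2$, then $X_q$ satisfies $N_{2,p}$.*
2. *Let $r\ge2p+4$ and $\rho\ge3$. Then $X_q$ satisfies $N_{2,p}$ if and only if $\rho\ge p+3$. Moreover,*
$$\beta_{p,p+2}(A)=\binom{N+1-\rho}{p+2-\rho}.$$
3. *Part 2 also holds for projections of $\nu_r(Y)$, for any subvariety $Y\subset\mathbb P^k$ such that $I(Y)$ is generated in degrees at most $r$ and $\nu_r(Y)$ satisfies $N_{2,p+1}$. Here $q\in\langle Y\rangle$, $N+1=\dim\langle Y\rangle$, and $\rho$ is computed using subschemes of $Y$.*

In particular, $X_q$ has index $\rho-3$ whenever $3\le\rho\le r/2+1$. For every smooth $Y$, the hypotheses of part 3 hold when $r\gg0$ [G].

The last theorem drops the assumption that the hypersurface through $Z$ is unique.

**Theorem D.** *Let $L\subset\mathbb P^n$ be a general $k$-plane. Then $V^2=S_{2r}$, and the ideal of $L^{\circ r}$ is generated in degrees at most 2, in each of these cases:*

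1. $n+1\ge(23r)^{10}\binom{k+2r}{k}^{1/2}$;
2. $r=2$ *and* $n+1\ge\binom{k+2}2-\binom{\lfloor (k+1)/5\rfloor}2$.

The equality $V^2=S_{2r}$ forces $\binom{n+2}2\ge\binom{k+2r}k$. So the bound in part 1 is optimal for this joint conclusion up to a factor $O(r^{10})$, uniformly in $k$. It improves on $\binom{k+r}r$ only for large $r$, but the gain can then be exponential: for $k=r$ it replaces $4^{r+o(r)}$ by $(\sqrt{27}/2)^{r+o(r)}$. Part 2 allows about $k^2/50$ independent quadrics through $Z$ instead of one.

We will use Macaulay's bound in this form: if the Hilbert function $H$ of a quotient of $S$ has $H(i)\le i$, then $H$ is non-increasing from degree $i$ on. Since $h_q(r-1)=h_q(1)\ge2$, it gives $h_q(i)\ge2$ for $0<i<r$.

## 2. Koszul cycles

For a base-point-free subspace $U\subset S_r$, let $\mathcal Z_d(U)$ be the module of $d$-cycles in the Koszul complex $(\bigwedge U\otimes S,\partial)$. We grade it by the degree of the coefficients in $S$. Define
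$$\epsilon=1\otimes q:\mathcal Z_d(V)_r\longrightarrow\textstyle\bigwedge^dV,\qquad E_d=\operatorname{im}\epsilon .$$
The map $\epsilon$ vanishes on boundaries. Let $B=\bigoplus_jS_{jr}$, a finite $P$-module, and write $K_{i,j}(M)=\operatorname{Tor}_i^P(M,\mathbb C)_{i+j}$.

The Veronese variety $X$ satisfies $N_{2,r}$ [G], and for $r=2$ it satisfies $N_{2,5}$ [JPW]. The next lemma is essentially in [P2, §3].

**Lemma 1.** *We have $B/A\cong(P/(E_1))(-1)$. For $i\ge1$ there is an exact sequence*
$$0\to \textstyle\bigwedge^{i+1}E_1\big/E_{i+1}\to K_{i,2}(A)\to K_{i,2}(B)\to0,$$
*and $K_{i,j}(A)\cong K_{i,j}(B)$ for $j\ge3$. If $X$ satisfies $N_{2,i+1}$, then $K_{i,j}(B)=0$ for all $j\ge2$.*

*Proof.* Choose $f\in S_r\setminus V$. The Koszul complex on $S_r$ is the mapping cone of $f$ on the Koszul complex on $V$. This gives exact sequences
$$\operatorname{Tor}_{i+1}^{\operatorname{Sym}S_r}(B,\mathbb C)_{i+j+1}\to K_{i,j}(B)\xrightarrow{\,f\,}K_{i,j+1}(B).\tag{1}$$
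Under $N_{2,i+1}$, the second map is injective for all $j\ge2$. Since $K_{i,j}(B)=0$ for $j\gg0$, the last assertion follows. In particular it applies to $i=0,1$.

Put $C=B/A$. For $i=0,1$, the group $K_{i,j}(C)$ is a quotient of $K_{i,j}(B)$. So $C$ is generated by $C_1\cong\mathbb C$ and has only linear relations.

For every $d$, the map $K_{d,1}(B)\to K_{d,1}(C)\subset\bigwedge^dV$ is induced by $\epsilon$. Thus $C\cong(P/(E_1))(-1)$. Hence $K_{d,1}(C)=\bigwedge^dE_1$, and $K_{d,j}(C)=0$ for $j\ne1$. The long exact sequence of $0\to A\to B\to C\to0$ gives the rest. ∎

For $0\ne\psi\in\bigwedge^dU^*$, define an ideal and a vector space by
$$J_\psi=(\psi\otimes1)\mathcal Z_d(U)\subset S,\qquad D_\psi=\{\xi\in U^*:\xi\wedge\psi=0\}.$$
Then $\dim D_\psi\le d$. By transposition, $(\psi\otimes1)\partial(\bigwedge^{d+1}U)=D_\psi^\perp\subset U$. The Koszul homology has finite length, so
$$J_\psi\text{ and }(D_\psi^\perp)\text{ define the same subscheme }\Gamma_\psi\subset\mathbb P^k.\tag{2}$$

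**Lemma 2.** *Let $q\in\langle\Gamma\rangle$ and $\phi\in\bigwedge^dV^*$. If $\xi|_V\wedge\phi=0$ for all $\xi\in\langle\Gamma\rangle$, then $\phi(E_d)=0$. In particular, $E_{\rho-1}\ne\bigwedge^{\rho-1}V$.*

*Proof.* We may assume $\phi\ne0$. The hypothesis gives $D_\phi^\perp\subset I(\Gamma)$. Since $I(\Gamma)$ is saturated, (2) gives $J_\phi\subset I(\Gamma)$. Hence $\phi(E_d)=q((J_\phi)_r)=0$.

If $\Gamma$ has length $\rho$, then $\dim\langle\Gamma\rangle|_V\le\rho-1\le N$. So a nonzero such $\phi$ exists for $d=\rho-1$. ∎

Let $\iota:\bigwedge^{d+1}S_r\to\bigwedge^dV$ be contraction by $q$. It is surjective. For $0<i<r$, let $T^i_\alpha\subset\bigwedge^\alpha V$ be the span of the elements
$$\iota(ga_0\wedge\dots\wedge ga_\alpha),\qquad g\in S_{r-i},\quad a_0,\dots,a_\alpha\in S_i.$$

Clearly $T_0^i=\mathbb C$. Also $T^i_1=V$. Indeed, $T_1^i$ contains $ga$ whenever $q(ga)=0$ and $g\notin\mathfrak a$. The bilinear form $q(ga)$ has rank at least 2, so it is an irreducible polynomial in $(g,a)$. Thus every functional on $S_r$ that kills $T^i_1$ is a multiple of $q$.

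The next lemma is our main tool. The cycles in its proof are classical; see [BCR].

**Lemma 3.** *Let $i+j=r$ with $i,j\ge1$, and put $h=h_q(i)$.*

- (a) *If $\alpha+\beta\le h-2$, then $T^i_\alpha\wedge T^j_\beta\subset E_{\alpha+\beta}$.*
- (b) *If $h\ge3$, then $S_j\mathfrak a_i\wedge V\subset E_2$.*
- (c) *Always $S_j\mathfrak a_i\subset E_1$ and $S_j\mathfrak a_i\wedge S_i\mathfrak a_j\subset E_2$.*

*Proof.* Take $g\in S_j$ and $g'\in S_i$ with $q(gg')\ne0$. Put
$$G=\{a\in S_i:q(ga)=0\},\qquad G'=\{c\in S_j:q(g'c)=0\}.$$
The decompositions $S_i=G\oplus\mathbb Cg'$ and $S_j=G'\oplus\mathbb Cg$ make the pairing $q(ac)$ block diagonal. So its restriction to $G\times G'$ has rank $h-1$. Regard this restriction as an alternating 2-form $Q$ on $G\oplus G'$. Its radical is $R=\mathfrak a_i\oplus\mathfrak a_j$. Choose a complement $W$ to $R$; it is symplectic of dimension $2(h-1)$.

For $a_0,\dots,a_\alpha\in G$, the element
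$$\sum_\mu(-1)^\mu\, ga_0\wedge\dots\wedge\widehat{ga_\mu}\wedge\dots\wedge ga_\alpha\otimes a_\mu$$
lies in $\mathcal Z_\alpha(V)_i$, because $g$ times it is a boundary. Multiply it by the analogous cycle formed from $g'$ and $c_0,\dots,c_\beta\in G'$. The product $\zeta$ lies in $\mathcal Z_{\alpha+\beta}(V)_r$.

Let $\phi\in\bigwedge^{\alpha+\beta}V^*$ kill $E_{\alpha+\beta}$. Define $\Phi\in\bigwedge^\alpha G^*\otimes\bigwedge^\beta G'^*$ by
$$\Phi(a_1,\dots,a_\alpha;c_1,\dots,c_\beta)=\phi(ga_1,\dots,ga_\alpha,g'c_1,\dots,g'c_\beta).$$
Then
$$0=\phi(\epsilon\zeta)=\sum_{\mu,\nu}(-1)^{\mu+\nu}q(a_\mu c_\nu)\,\Phi(\dots\widehat{a_\mu}\dots;\dots\widehat{c_\nu}\dots).$$
This says that $Q\wedge\Phi=0$ in $\bigwedge(G\oplus G')^*$.

By the linear Lefschetz theorem, $Q\wedge-$ is injective on $\bigwedge^dW^*$ for $d\le h-2$. So the components of $\Phi$ in $\bigwedge^dW^*\otimes\bigwedge R^*$ vanish for $d\le h-2$.

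In case (a) this gives $\Phi=0$. In case (b), with $\alpha=\beta=1$, the form $\Phi$ vanishes when one argument lies in $R$. In case (c), with $(\alpha,\beta)=(1,0)$ or $(1,1)$, it vanishes when all arguments lie in $R$.

Finally, $\iota(\bigwedge^{\alpha+1}gS_i)\subset\bigwedge^\alpha gG$, and similarly for $g'$. So in each case $\phi$ kills the spanning elements of the asserted subspace for which $q(gg')\ne0$. By continuity in $(g,g')$, it kills all of them. ∎

## 3. Proof of Theorem A

By Lemma 1, $I$ is generated in degrees 2 and 3, and the numbers in the theorem are
$$\delta=\dim V/E_1,\qquad\gamma=\dim\textstyle\bigwedge^2E_1/E_2 .$$

Choose coordinates so that $\mathfrak a_1$ is spanned by a set $z$ of variables. Let $S'\cong S/(z)$ be the polynomial ring in the remaining variables. All our complexes are graded by $z$-degree, and their $z$-degree zero parts are the corresponding complexes for $(S',q)$. Lemma 3(c) gives $(z)_r\subset E_1$. So $\delta$ can always be computed in $S'$. The same holds for $\gamma$ whenever $(z)_r\wedge E_1\subset E_2$.

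We also use Sylvester's theorem. For binary $q$, it says that $\mathfrak a=(z,F,F')$, where $F,F'$ are coprime binary forms with
$$\max h_q=\deg F\le\deg F'=r+2-\deg F.$$
The scheme defined by $(z,F)$ then shows that $\rho=\deg F$.

**Case 1: $\max h_q\ge4$.** Here $\rho\ge4$. Lemma 3(a) gives $E_1=V$ and $E_2=\bigwedge^2V$, so $\delta=\gamma=0$.

**Case 2: $\max h_q=3$.** Here $\rho\ge3$, and $E_1=V$ by Lemma 3(a). If $h_q(i)=3$, Lemma 3(b) gives
$$\gamma\le\dim\textstyle\bigwedge^2(V/S_{r-i}\mathfrak a_i).\tag{3}$$
It also shows that we may compute $\gamma$ in $S'$, which we now do. By Lemma 2, $\rho=3$ implies $\gamma\ge1$.

If $r=2$, then $\rho=3$, $N=5$ and $I_2=0$. So $\gamma=35-28=7$.

If $q$ is binary, then $\rho=3$ and $r\ge4$. For $r=4$ we have $\dim I_2=10-9=1$ and $\dim I_3=20-13=7$, so $\gamma=7-4=3$. For $r\ge5$, inequality (3) with $i=3$ gives $\gamma=1$.

There remains the case of three variables and $r\ge3$. Macaulay's bound and $h_q(r-1)=3$ give $h_q(2)=3$, so $\mathfrak a_2$ is a net of conics. It has no common linear factor $\ell$, since otherwise $\mathfrak a_2=\ell S_1$ and $\ell\in\mathfrak a_1$. So two of its members define a complete intersection $\Delta$ of length 4. Let $w$ complete them to a basis of $\mathfrak a_2$. Put $R=S/I(\Delta)$. Dehomogenising by a linear form that does not vanish on $\Delta$ identifies $R_d$ with $\mathcal O_\Delta$ for $d\ge2$.

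- If $\dim wR_1\ge2$, then $\dim wR_{r-2}\ge2$. So $S_{r-2}\mathfrak a_2$ has codimension at most 1 in $V$. By (3), $\gamma=0$, and hence $\rho\ge4$.
- Otherwise $w$ spans an ideal of length one in $\mathcal O_\Delta$. This ideal defines a scheme $\Gamma$ of length 3 with $I(\Gamma)_r=S_{r-2}\mathfrak a_2\subset V$. Thus $\rho=3$, and (3) gives $\gamma=1$.

**Case 3: $\max h_q=2$.** Here $q$ is binary and $\rho=2$.

If $r=2$, then $V\cap S'$ is spanned by a regular sequence. Its 1-cycles are boundaries, so $E_1=(z)_2$ and $\delta=2$. Lemma 3(c) gives $\gamma=0$.

If $r\ge3$, then $S_{r-i}\mathfrak a_i=(z,F)_r$ for $2\le i<r$, and this is a hyperplane in $V$. By Lemmas 3(c) and 2 it equals $E_1$, so $\delta=1$. For $r\ge4$, Lemma 3(c) with $i=2$ gives $\gamma=0$. For $r=3$, it gives $(z)_3\wedge E_1\subset E_2$, so we may compute in $S'$. There $N=3$, $I_2=0$ and $\gamma=\dim I_3=10-9=1$. ∎

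In particular, $\rho\ge3$ implies $E_1=V$. Lemmas 1 and 2 then give
$$\operatorname{index}(X_q)\le\rho-3.\tag{4}$$

## 4. Proof of Theorem B

Let $r=2$ and write $T_\alpha=T_\alpha^1$. By (4), Lemma 1 and property $N_{2,5}$ of $X$, it suffices to prove two statements:

- $E_d=\bigwedge^dV$ for $d\le\min(s-2,5)$;
- $K_{5,2}(B)\ne0$ for $s\ge7$.

Lemma 3(a) settles $d\le2$, so assume $s\ge5$. We use three classical facts about Schur modules $\mathbb S_\lambda=\mathbb S_\lambda(S_1)$.

**(F1)** The module $\bigwedge^eS_2$ is the direct sum of the $\mathbb S_\lambda$ with Frobenius symbol $(a_1,a_2,\ldots\mid a_1-1,a_2-1,\ldots)$, where $a_1>a_2>\cdots>0$ and $\sum a_i=e$ [M, I.5]. The highest weight vector of this summand is $\bigwedge_i(x_i^2\wedge x_ix_{i+1}\wedge\dots\wedge x_ix_{i+a_i-1})$.

**(F2)** A nonzero $\mathbb S_\lambda(\mathbb C^s)$ has a nonzero $O(s)$-invariant exactly when all parts of $\lambda$ are even. If $\lambda$ has fewer than $s$ parts, every $SO(s)$-invariant is $O(s)$-invariant [GW].

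**(F3)** The module $\operatorname{Tor}_6^{\operatorname{Sym}S_2}(B,\mathbb C)_7$ is the sum of the $\mathbb S_{(a,b\mid a,b)}$ with $a>b\ge0$ and $a+b=6$ [JPW].

**Step 1: an invariance statement.** Let $(e,\lambda)$ be $(3,(3,3))$ or $(6,(4,4,4))$. Suppose $\psi=\phi\circ\iota$ vanishes on every summand of $\bigwedge^eS_2$ other than $\mathbb S_\lambda$. We claim that $\psi$ is pulled back from an $O(s)$-invariant functional on $\mathbb S_\lambda(S_1')$.

For $a,b\in S_1$, let $d_{a,b}$ be the odd derivation of $\bigwedge S_2$ with $d_{a,b}(x^2)=xa\wedge xb$ for all $x\in S_1$. These derivations give an equivariant map
$$\textstyle\bigwedge^2S_1\otimes\bigwedge^{e-1}S_2\to\bigwedge^eS_2.$$
By Pieri's rule, $\mathbb S_\lambda$ could occur in the source only if $\bigwedge^{e-1}S_2$ contained $\mathbb S_{(2,2)}$ or $\mathbb S_{(4,3,3)}$, respectively. By (F1) it does not. Thus $\psi\circ d_{a,b}=0$.

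Also $\psi\circ\iota=0$, so $\psi$ kills the image of $\iota d_{a,b}+d_{a,b}\iota$. Evaluating on $x^2$ shows that this derivation is one half of the Lie algebra action of the endomorphism
$$x\longmapsto q(xa)b-q(xb)a .$$
These endomorphisms span $\mathfrak{so}(S_1')\oplus\operatorname{Hom}(S_1',\mathfrak a_1)$. The coinvariants of $\mathbb S_\lambda$ under $\operatorname{Hom}(S_1',\mathfrak a_1)$ are $\mathbb S_\lambda(S_1')$, by highest weight theory. The claim now follows from (F2).

**Step 2: $d=3,4$.** Suppose $\phi\in\bigwedge^2V^*$ kills $T_2$. Then $\psi=\phi\circ\iota$ kills every $ga_0\wedge ga_1\wedge ga_2$. Hence it kills the first summand of $\bigwedge^3S_2=\mathbb S_{(4,1,1)}\oplus\mathbb S_{(3,3)}$. Step 1 and (F2) give $\psi=0$.

So $T_2=\bigwedge^2V$. Lemma 3(a), with $(\alpha,\beta)=(2,1)$ and $(2,2)$, settles $d=3,4$.

**Step 3: an invariant cycle.** Work in $S'$, with $V'=V\cap S'$ and coordinates such that $q(x_ix_j)=\delta_{ij}$. Let $x$ be the column of variables and $\theta=x^Tx$. Let $\Omega$ be the symmetric matrix with entries $x_ix_j-\delta_{ij}\theta/s$, regarded as anticommuting elements of $\bigwedge^1V'$. Then $\partial\Omega=xx^T-(\theta/s)\mathrm{Id}$.

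Put $u_j=x^T\Omega^jx$ and $\tau=\operatorname{tr}\Omega^5$. The matrices $\Omega^2$ and $\Omega^3$ are antisymmetric, so $u_2=u_3=0$. Also $\operatorname{tr}\Omega^j=0$ for $1\le j\le4$.

By the first fundamental theorem for $O(s)$, the invariants of $\bigwedge V'$ are generated by the traces of powers of $\Omega$. So there are none in degree 4, and $\tau$ spans those in degree 5. Moreover $\tau\ne0$, because $\bigwedge^5S_2'\cong\bigwedge^5V'\oplus\bigwedge^4V'$ contains $\mathbb S_{(4,4,2)}(S_1')$, which has an invariant.

The Leibniz rule gives
$$\partial u_5=\sum_{i=0}^4(-1)^i\Big(u_iu_{4-i}-\frac\theta su_4\Big)=\Big(2-\frac1s\Big)\theta u_4,\qquad\partial\tau=5u_4 .$$
Thus $\zeta=5u_5-(2-1/s)\theta\tau$ is an invariant cycle in $\mathcal Z_5(V')_2$. Since $q(\theta)=s$,
$$\epsilon(\zeta)=(6-2s)\tau\ne0 .$$

**Step 4: $d=5$.** Let $s\ge7$, and suppose $\phi$ kills $E_5$. By Lemma 3(a) and Step 2, $\phi$ kills $T_3\wedge\bigwedge^2V$.

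Let $\eta=ga_0\wedge\dots\wedge ga_3$. If $q(ga_0)\ne0$, then $\eta\wedge\bigwedge^2S_2=\eta\wedge\bigwedge^2V$, and $\psi=\phi\circ\iota$ kills this space. By continuity, $\psi$ kills $\eta\wedge\bigwedge^2S_2$ for every such $\eta$, without the condition on $q(ga_0)$.

By (F1), $\psi$ therefore kills every summand of $\bigwedge^6S_2$ with $a_1\ge4$. Only $\mathbb S_{(4,4,4)}$ remains. By Step 1, $\phi$ is pulled back from an invariant form on $V'$. This form kills $\tau\in E_5$, so it is zero.

**Step 5: $K_{5,2}(B)\ne0$.** Passing to $z$-degree zero, we may assume $S=S'$. The class of $\zeta$ in $K_{5,1}(B)$ is a nonzero invariant. Every partition in (F3) has $\lambda_1+\lambda_2=9$, so that module has no invariants by (F2). Sequence (1) with $f=\theta$ is $O(s)$-equivariant. Hence $\theta[\zeta]\ne0$ in $K_{5,2}(B)$. ∎

## 5. Proof of Theorem C

**Lemma 4.** *Let $1\le e\le r$ and $0\ne\psi\in\bigwedge^eS_r^*$. Then $\dim(S/J_\psi)_j\le e$ for all $j\ge e$. If $r\ge2e$, then $\Gamma_\psi$ has length at most $e$ and $(J_\psi)_r=I(\Gamma_\psi)_r$.*

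*Proof.* The bundle $\mathcal M=\ker(S_r\otimes\mathcal O\to\mathcal O(r))$ on $\mathbb P^k$ is 1-regular, as its defining sequence shows. So $\bigwedge^e\mathcal M$ is $e$-regular [L, §1.8]. Hence $\mathcal Z_e(S_r)=H^0_*(\bigwedge^e\mathcal M)$ is generated in degrees at most $e$, and so is every $J_\psi$.

By Borel's fixed point theorem, the closure of the $GL_m$-orbit of $[\psi]$ contains a Borel-fixed point $[\psi_0]$. Semicontinuity of rank gives $\dim(J_\psi)_e\ge\dim(J_{\psi_0})_e$.

The ideal $J_{\psi_0}$ is Borel-fixed and generated in degrees at most $e$. In characteristic zero such an ideal is $e$-regular [BS], so it agrees with its saturation in degree $e$. The Hilbert function of a subscheme is non-decreasing. Using (2), we get
$$\dim(S/J_\psi)_e\le\dim(S/I(\Gamma_{\psi_0}))_e\le\dim(S/I(\Gamma_{\psi_0}))_r\le\dim D_{\psi_0}\le e .$$
By Macaulay's bound, the Hilbert function $H$ of $S/J_\psi$ is non-increasing from degree $e$ on. This proves the first assertion.

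For the second we argue as in [BB]. There is some $j\in[e,2e]$ with $H(j)=H(j+1)=c\le e$. By Gotzmann's persistence theorem, $H(t)=c$ for all $t\ge j$. So $\Gamma_\psi$ has length $c$. A scheme of length at most $r+1$ imposes independent conditions on $S_r$. Hence the inclusion $(J_\psi)_r\subset I(\Gamma_\psi)_r$ is an equality. ∎

Now let $2\le e\le r$, and suppose $0\ne\phi\in\bigwedge^{e-1}V^*$ kills $E_{e-1}$. Put $\psi=\phi\circ\iota\ne0$. Since $\iota$ anticommutes with $\partial$, it maps $\mathcal Z_e(S_r)$ into $\mathcal Z_{e-1}(V)$. Therefore
$$q((J_\psi)_r)=0,\quad\text{and so}\quad J_\psi\subset\mathfrak a.\tag{5}$$

**Part 1.** The hypothesis forces $p+2<r$, so $X$ satisfies $N_{2,p+1}$. If such a $\phi$ existed for some $e\le p+2$, then (5) and Lemma 4 would give $h_q(p+2)\le e$, a contradiction. So $E_d=\bigwedge^dV$ for all $d\le p+1$, and Lemma 1 applies.

**Part 2.** Let $2\le e\le p+2$, so that $r\ge2e$. Fix $\Gamma$ of length $\rho$ with $q\in\langle\Gamma\rangle$, and let $\phi,\psi$ be as above. By (5), Lemma 4 and (2),
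$$q\in\langle\Gamma_\psi\rangle\subset D_\psi,\qquad\rho\le\operatorname{length}\Gamma_\psi\le e .$$

The scheme $\Gamma\cup\Gamma_\psi$ has length at most $2e\le r$, so all its subschemes impose independent conditions on $S_r$. Counting dimensions gives
$$\langle\Gamma\rangle\cap\langle\Gamma_\psi\rangle=\langle\Gamma\cap\Gamma_\psi\rangle.$$
By minimality of $\rho$, we get $\Gamma\subset\Gamma_\psi$. Thus $\langle\Gamma\rangle\subset D_\psi$. Equivalently, $\xi|_V\wedge\phi=0$ for all $\xi\in\langle\Gamma\rangle$.

Lemma 2 gives the converse. So the annihilator of $E_{e-1}$ is zero if $\rho>e$. If $\rho\le e$, it consists of the forms divisible by the top exterior power of the $(\rho-1)$-dimensional space $\langle\Gamma\rangle|_V$. In both cases,
$$\dim\textstyle\bigwedge^{e-1}V/E_{e-1}=\dbinom{N+1-\rho}{e-\rho}.$$
For $e=2$ this gives $E_1=V$. Lemma 1 now gives part 2.

**Part 3.** Put $\bar S=S/I(Y)$ and $\bar V=V/I(Y)_r$. Under the stated hypotheses, Lemmas 1 and 2 hold for $(\bar S,\bar V)$ with the same proofs.

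Cycles over $S$ map to cycles over $\bar S$. So a nonzero form killing $\bar E_{e-1}$ pulls back to a form $\phi$ killing $E_{e-1}$. The resulting $\psi$ lies in $\bigwedge^e\bar S_r^*$, so $D_\psi\subset\bar S_r^*$. Thus $I(Y)_r\subset D_\psi^\perp$, and (2) gives $\Gamma_\psi\subset Y$. The argument for part 2 now applies, with $\Gamma$ of minimal length among subschemes of $Y$. ∎

## 6. Proof of Theorem D

Now $V\subset S_r$ may have any codimension. Call $V$ *good* if $V^2=S_{2r}$ and $I$ is generated by quadrics.

If $V$ is good and $V\subset V'$, then $V'$ is good. Indeed, modulo the quadratic relations of $V'$, every element of $\operatorname{Sym}^dV'$ with $d\ge2$ can be rewritten as an element of $\operatorname{Sym}^dV$.

Goodness is also open among subspaces of a fixed dimension. The open condition $V^2=S_{2r}$ implies $V^d=S_{dr}$ for all $d\ge2$. This fixes the Hilbert function of $I$, and so bounds the degrees of its generators. Quadratic generation is then a finite set of open rank conditions.

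It therefore suffices to construct **one good space spanned by $r$-th powers of linear forms, of dimension at most $n+1$**. We can then add powers until the dimension is $\min(n+1,\dim S_r)$, and use openness.

### Part 1

We use the ham sandwich theorem on the moment curve, as in necklace splitting [Ma, Chapter 3]. It says that for any $d$ finite multisets in $[m]=\{1,\dots,m\}$, there is a nonzero real polynomial $g$ of degree at most $d$ that *bisects* them. This means that each of $\{g>0\}$ and $\{g<0\}$ contains at most half of each multiset.

View monomials as multisets. A monomial $w$ bisected by $g$ factors as $w_+w_-$, with $w_\pm$ supported on $\{\pm g\ge0\}$. We may choose $\deg w_+$ to be either rounding of $\frac12\deg w$.

Call $H\subset[m]$ *admissible* if it is a union of at most five intervals and $|H|\le m/2+10$. Any set $\{g\ge0\}$ with $\deg g\le9$ is a union of at most five intervals. Let $V$ be spanned by the degree $r$ monomials supported in an admissible set. It is a sum of spaces $\mathbb C[x_i:i\in H]_r$, so it is spanned by powers of linear forms.

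**$V$ is good.** Bisecting both $[m]$ and a monomial of degree $2r$ shows that $V^2=S_{2r}$. Hence every monomial $M$ of degree $dr$, with $d\ge2$, factors into $d$ monomials of $V$.

The ideal $I$ is spanned by differences of factorisations of the same monomial. We show by induction on $d$ that any two factorisations of $M$ are equivalent modulo $(I_2)$. The case $d=2$ is trivial, so let $d\ge3$. By induction, factorisations that share a factor are equivalent. Write $[v]$ for the class of the factorisations containing $v$. We must show that $[v]=[u]$ for all monomials $v,u\in V$ dividing $M$.

Choose divisors $F$ of $M/v$ and $F'$ of $M/u$, both of degree $2r$. Write $F=w_0w_1$ and $F'=w_0w_2$, where $w_0=\gcd(F,F')$. Choose $g$ of degree at most 4 bisecting $[m],w_0,w_1,w_2$. Round $\deg w_{0+}$ down, and round $\deg w_{1+}$ and $\deg w_{2+}$ up. Put
$$a=w_{0+}w_{1+},\qquad b=w_{0-}w_{2-}.$$
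Then $a$, $b$, $F/a$ and $F'/b$ lie in $V$, and $ab$ divides $M$.

If $d\ge4$, then $M/va$, $M/ab$ and $M/bu$ all factor into monomials of $V$. So $[v]=[a]=[b]=[u]$.

If $d=3$, then $M=v\cdot a\cdot(F/a)=u\cdot b\cdot(F'/b)$. So $[v]=[a]$ and $[u]=[b]$. Write $M=abf$. Choose $g'$ of degree at most 5 bisecting $a$, $b$, $f$, $[m]\cap\{g>0\}$ and $[m]\cap\{g<0\}$. Split $a,b,f$ according to $g'$, with
$$\deg a_+=\deg b_+=\lfloor r/2\rfloor,\qquad\deg f_+=\lceil r/2\rceil.$$

Each of the four strict sign patterns of $(g,g')$ occurs on at most $m/4$ points of $[m]$, and $gg'$ has at most nine zeros. So $\{g'\ge0\}$, $\{g'\le0\}$ and $\{gg'\le0\}$ are admissible. The last of these supports $a_-b_+$. We obtain three factorisations of $M$ into monomials of $V$:
$$(a)(b_+f_+)(b_-f_-),\qquad(a_+f_+)(a_-b_+)(b_-f_-),\qquad(a_+f_+)(a_-f_-)(b).$$
Consecutive ones share a factor, so $[a]=[b]$.

**The dimension of $V$.** Put $\mu(y)=y(y+1)\cdots(y+r-1)/r!$, which counts monomials of degree $r$ in $y$ variables. For real $y>0$ and $\lambda\ge1$,
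$$\mu(y+1)=(1+r/y)\mu(y),\qquad\mu(\lambda y)\le\lambda^r\mu(y).$$
Since $(2r)!\le4^r(r!)^2$, we also have $\mu(m/2)^2\le\binom{k+2r}{k}$.

If $m\le r$, there are at most $m^{10}$ nonempty admissible sets. Hence
$$\dim V\le m^{10}(1+2r/m)^{10}\mu(m/2)\le(3r)^{10}\mu(m/2).$$

If $m>r$, cut $[m]$ into $r$ consecutive blocks of size at most $\lceil m/r\rceil$. Enlarge each interval to a union of blocks. Every admissible set then lies in one of at most $r^{10}$ sets of size at most $(1+20/r)m/2+10$. Hence
$$\dim V\le r^{10}\,3^{10}\exp(20)\,\mu(m/2)\le(23r)^{10}\mu(m/2).$$
This proves part 1.

### Part 2

Put $u=\lfloor m/5\rfloor$. Label $5u$ of the variables as $x_{it}$, with $1\le i\le u$ and $1\le t\le5$. Call $t$ the *layer* of $x_{it}$, and put any remaining variables in layer 1.

Let $V$ consist of the quadrics in which, for each $i<j$, the coefficients of the five monomials $x_{it}x_{jt}$ sum to zero. It has codimension $\binom u2$. For each fixed $t$, the classes of the $x_{it}x_{jt}$ with $i<j$ form a basis of $S_2/V$. A product of two linear forms with no layer in common lies in $V$.

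The space $V$ contains the squares of all variables. It is spanned by the monomials it contains together with the squares $(x_{it}+x_{jt}+x_{it'}-x_{jt'})^2$, where $i<j$ and $t\ne t'$. Hence it is spanned by squares.

It is also spanned by its monomials together with the products $(x_{it}+x_{it'})(x_{jt}-x_{jt'})$. So it is spanned by *basic* elements, meaning products $gx\in V$ of two linear forms that together involve at most two layers.

**The first Koszul homology.** We use a Gröbner basis argument in the style of [C]. Put $y_i=x_{i1}+\sqrt{-1}\,x_{i2}$. Then $y_iy_j\in V$ for all $i,j$, and the spaces $y_iS_1$ together span $S_2/V$.

Take coordinates in which the $y_i$ are the last variables, and use the reverse lexicographic order. Every standard quadratic monomial for $(V)$ then contains exactly one $y_i$. So every cubic monomial is divisible by a nonstandard quadratic monomial. Thus $(V)$ contains $S_3$ and has a Gröbner basis of quadrics.

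By Schreyer's theorem, $\mathcal Z_1(V)$ is generated by boundaries and by cycles with linear coefficients. The ideal $(V)\supset S_3$ annihilates Koszul homology, so the first homology vanishes in coefficient degrees at least 4. That is, $K_{1,j}(B)=0$ for $j\ge2$.

**The equality $V^2=S_4$.** Given a basic $gx$ and $i<j$, choose a layer $t$ that $g$ and $x$ avoid. Then $gx\cdot x_{it}x_{jt}=(gx_{it})(xx_{jt})\in V^2$. Hence $V^2=VS_2=S_4$, and $B/A=(S_2/V)(-1)$.

**Quadratic generation.** By the long exact sequence of $0\to A\to B\to B/A\to0$, it remains to show that reduction of coefficients,
$$\mathcal Z_2(V)_2\longrightarrow\textstyle\bigwedge^2V\otimes S_2/V,$$
is surjective. Let $E$ be its image.

Suppose $gx,g'x'\in V$, where the four linear forms avoid some layer $t$. Put $a=x_{it}$ and $b=x_{jt}$ with $i<j$. The product of the cycles $gx\otimes a-ga\otimes x$ and $g'x'\otimes b-g'b\otimes x'$ gives
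$$(gx\wedge g'x')\otimes\overline{ab}+(ga\wedge g'b)\otimes\overline{xx'}\in E.\tag{6}$$
Letting $i<j$ vary, we conclude:
$$\text{if also }xx'\in V,\text{ then }(gx\wedge g'x')\otimes S_2/V\subset E.\tag{7}$$

Now let $gx$ and $g'x'$ be any basic elements. They involve at most four layers, so (6) applies. If $xx'\in V$, we are done by (7).

Otherwise $x$ and $x'$ share a layer, so $g$ and $g'$ together involve at most three layers. Then $g,a,b,g'$ avoid some layer, and $ag'\in V$. Applying (7) to the products $ga$ and $bg'$ shows that the second term of (6) lies in $E$. Hence so does the first.

Basic elements span $V$, so $E=\bigwedge^2V\otimes S_2/V$. Thus $V$ is good. ∎
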